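\documentclass[aps,pra,twocolumn,10pt]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\begin{document}

\title{Number-Conserving Cooper-Pair Condensates at Optimal Cost on Quantum Devices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A basic task in the quantum simulation of superconductors is to prepare a condensate of Cooper pairs with a definite number of electrons. The standard state of this kind is the antisymmetrized geminal power (AGP), or number-projected BCS state. At finite filling, circuits of optimal size and depth have been known only for the extreme AGP, whose geminal coefficients all have the same magnitude. Here we prove that every AGP on $r$ orbitals can be prepared exactly and deterministically with $O(r)$ gates in depth $O(\log r)$ and with no ancillary qubits. The same construction runs in depth $O(\sqrt r)$ on a square grid, again without ancillas, and in constant depth on nearly linearly many qubits if mid-circuit measurements are allowed. The two-electron reduced density matrix yields lower bounds that match the gate count and both unitary depths. A condensate with a realistic geminal therefore costs asymptotically no more than the ideal one.
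\end{abstract}

\maketitle

\section{Introduction}

The electrons of a superconductor condense in pairs into a single two-electron state, or geminal. The condensate shows itself through off-diagonal long-range order (ODLRO), in which the two-electron reduced density matrix (2-RDM) acquires an eigenvalue proportional to the number $N$ of electrons~\cite{BCS,Yang}. At fixed $N$ the simplest such state is the antisymmetrized geminal power (AGP)~\cite{Coleman}, which also serves as a reference state in quantum algorithms for strong correlation~\cite{KES}. Sager and Mazziotti~\cite{SM} studied this order on a transmon device with $r\le14$ qubits. They prepared a product of Bell pairs, which is a superposition of extreme AGPs with all even $N$, and separated its fixed-$N$ components by classical processing. In that approach the device does not hold a number-conserving condensate, a given $N$ occurs with probability $O(r^{-1/2})$, and the geminal is uniform. Here we remove all three restrictions at the least possible asymptotic cost.

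Two routes to a general AGP have been available. The deterministic circuit of Khamoshi, Dutta, and Scuseria~\cite{KDS} has $O(rN)$ gates and a depth that is at least linear in $r$. Alternatively, one can project a Bardeen-Cooper-Schrieffer (BCS) state onto fixed $N$~\cite{KES,Lacroix}, which takes up to order $r^{1/4}$ rounds of amplitude amplification~\cite{LRS,KM}. More is known about the extreme AGP, which is a Dicke state of pairs~\cite{BE,YZ,JV,GGJ,LCM}. In the work closest to ours, Huang \emph{et al.}~\cite{Huang} recently prepared Dicke states with linearly many gates, logarithmic depth, and no ancillas. Their circuit stays inside the permutation-symmetric subspace, which contains only one state for each particle number. That symmetry is absent in a physical superconductor, where the occupations fall from one to zero across the Fermi surface.

In this study we reach the same cost for arbitrary geminals. We coherently extract a reservoir of identical levels from the unequal ones, and we use the reservoir to cancel the number fluctuation of the whole system. The number projection then succeeds with a probability that does not decay with size, and its output is exact. As in Refs.~\cite{GGJ,Huang}, a bounded number of amplification rounds completes the preparation. Because the circuit consists of a bounded number of counting and copying steps, it also adapts to nearest-neighbor grids and to devices with feedforward.

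\section{Theory}

\subsection{The Wavefunction}

Group $r=2n$ orbitals into $n$ levels, and let $\hat P_j^\dagger=\hat a_{2j-1}^\dagger\hat a_{2j}^\dagger$ create a pair in level $j$. The Jordan-Wigner strings cancel within a level, so that $\hat P_j^\dagger=\sigma^+_{2j-1}\sigma^+_{2j}$. In the natural orbitals of its geminal, the AGP with $N=2k$ electrons is
\begin{equation}
\ket{\Psi^N_{\rm AGP}}\propto\Big(\sum_{j=1}^n\eta_j\hat P_j^\dagger\Big)^k\ket{\varnothing}.
\label{eq:agp}
\end{equation}
Levels with $\eta_j=0$ stay empty, and $k=0,n$ give single determinants. We therefore assume that all $\eta_j\neq0$ and that $0<k<n$. The AGP is extreme if all $|\eta_j|$ are equal.

It is enough to prepare the pair-encoded state of $n$ qubits,
\begin{equation}
\ket{\psi}\propto\sum_{x\in\{0,1\}^n,\ |x|=k}\ \prod_j|\eta_j|^{x_j}\ket{x},
\label{eq:psi}
\end{equation}
where $|x|=\sum_jx_j$. One layer of phase gates restores the phases of the $\eta_j$, and one layer of CNOT gates copies each $x_j$ to the partner orbital.

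Let $\Pi_k$ project onto $k$ pairs. For any $z>0$ we have $\ket\psi\propto\Pi_k\ket{\rm BCS}$, where
\begin{equation}
\ket{\rm BCS}=\bigotimes_{j=1}^n\big(\sqrt{1-p_j}\,\ket0+\sqrt{p_j}\,\ket1\big)
\end{equation}
and $p_j=z|\eta_j|^2/(1+z|\eta_j|^2)$. The pair number in this state has variance $\sigma^2=\sum_jp_j(1-p_j)$. It equals $l$ with probability proportional to $z^le_l$, where $e_l$ is the elementary symmetric polynomial of degree $l$ in the $|\eta_j|^2$.

We choose $z=e_{k-1}/e_k$. The ratio $ze_l/e_{l-1}$ decreases with $l$ by Newton's inequalities and equals one at $l=k$, so $k$ is a most probable pair number. Chebyshev's inequality places probability at least $3/4$ on at most $4\sigma+1$ integers. Hence
\begin{equation}
\|\Pi_k\ket{\rm BCS}\|^2\ge\frac{3}{16\sigma+4}.
\label{eq:mode}
\end{equation}

\subsection{The Signature of Long-Range Order}

Following Ref.~\cite{SM}, we quantify ODLRO by the largest eigenvalue $\lambda_D$ of the pair block of the 2-RDM,
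\begin{equation}
{}^2D_{jl}=\langle\hat P_j^\dagger\hat P_l\rangle .
\end{equation}
In this normalization a determinant has $\lambda_D\le1$. The extreme AGP attains the maximum allowed for $N$ electrons~\cite{Yang,Coleman},
\begin{equation}
\lambda_D=\frac N2\Big(1-\frac{N-2}{r}\Big)=\frac{k(n-k+1)}{n}.
\label{eq:yang}
\end{equation}
In a BCS state a large eigenvalue comes from the nonzero averages $\langle\hat P_j\rangle$ of independent levels. In a number-conserving state those averages vanish, and the order must be carried by correlations between levels. This difference is the source of our lower bounds.

\subsection{The Number Projection}

The projector $\Pi_k$ is an average over gauge rotations. If the gauge angle is held in an auxiliary register, the projection succeeds when that register is found in its uniform superposition. This is unlikely, because the condensate records the angle to a precision of about $1/\sigma$. We instead read the angle back from the condensate and use the reading to erase the register. Erasing a label by estimating it is a familiar idea from Kitaev's Fourier transform~\cite{Kitaev}. For $s$ identical levels it increases the projected amplitude by a factor of order $s^{1/4}$ (\ref{app:identical}).

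The reading disturbs the state. For identical levels permutation symmetry makes the disturbance harmless, but for unequal levels it would spoil the amplitudes in Eq.~(\ref{eq:psi}). We avoid this with a coherent form of McDonald's Bernoulli-part extraction, a tool from the theory of local limit theorems~\cite{McDonald}. Put $q_j=\min(p_j,1-p_j)$, and let $\bar x_j$ be a most likely occupation of level $j$. A rotation $V_j$ of a flag qubit, controlled by that occupation, gives
\begin{multline}
V_j\big(\sqrt{1-q_j}\,\ket{\bar x_j}+\sqrt{q_j}\,\ket{1-\bar x_j}\big)\ket0\\
=\sqrt{1-2q_j}\,\ket{\bar x_j}\ket0+\sqrt{2q_j}\,\ket+\ket1 ,
\label{eq:flag}
\end{multline}
where $\ket+=(\ket0+\ket1)/\sqrt2$. The rotation exists because each occupation has the same probability on both sides. Every flagged level is exactly in the state $\ket+$, whatever its $p_j$. Moreover, $V_j$ commutes with $\Pi_k$, so the flags can be removed after the projection.

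We take as the reservoir the first $s$ flagged levels, with $s$ of order $\sigma^2$. The gain $\sqrt s$ in probability then cancels the factor $1/\sigma$ in Eq.~(\ref{eq:mode}). Exactness requires the same gain for every configuration, including those in the far tails and those with fewer than $s$ flags. This is arranged in \ref{app:identical} and \ref{app:general}.

\section{Results}

Our circuits start from the all-zero state and use arbitrary one- and two-qubit gates, as in the exact constructions cited above. We write $\log^{(c)}$ for the $c$-fold iterated logarithm.

\begin{theorem}\label{thm:upper}
Every AGP on $r$ orbitals can be prepared exactly and with probability one by each of the following.

(a) A unitary circuit with $O(r)$ gates and depth $O(\log r)$ that acts only on the $r$ output qubits.

(b) A nearest-neighbor unitary circuit of depth $O(\ell)$ on any rectangular grid of fixed dimension $d$ and longest side $\ell$ whose sites are the $r$ output qubits.

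(c) A circuit with mid-circuit measurements and feedforward that has depth $O(1)$ and $O(r\log^{(c)}r)$ qubits, for any fixed integer $c\ge1$.

The constants do not depend on $N$ or on the geminal. The same statements hold for the pair-encoded state with $n$ in place of $r$.
\end{theorem}

The proof occupies \ref{app:identical} through \ref{app:arch}. Parts (a) and (c) assume all-to-all connectivity. All gate parameters are explicit and follow from polynomially many classical arithmetic operations and elementary-function evaluations.

\begin{table*}
\caption{\label{tab:compare}Costs of exact deterministic AGP preparation at half filling. The second row is obtained by implementing amplitude amplification with a linear-size counter. The entry for Ref.~\cite{JV} is the count given in Ref.~\cite{LCM}.}
\begin{ruledtabular}
\begin{tabular}{llllll}
Architecture & Method & Geminal & Depth & Gates & Ancillas\\ \hline
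All-to-all & Sequential circuit~\cite{KDS} & any & at least linear & $O(r^2)$ & 0\\
 & Amplified projection~\cite{LRS,KM} & any & $O(r^{1/4}\log r)$ & $O(r^{5/4})$ & $O(r)$\\
 & Huang \emph{et al.}~\cite{Huang} & extreme & $O(\log r)$ & $O(r)$ & 0\\
 & Theorem~\ref{thm:upper}(a) & any & $O(\log r)$ & $O(r)$ & 0\\ \hline
Square grid & Refs.~\cite{BE,YZ} & extreme & $O(r)$ & $O(r^2)$ & 0\\
 & Theorem~\ref{thm:upper}(b) & any & $O(\sqrt r)$ & $O(r^{3/2})$ & 0\\ \hline
Feedforward or fan-out & Joshi and Vasconcelos~\cite{JV} & extreme & $O(1)$ & $O(r^2\sqrt{\log r})$ & $O(r^2\sqrt{\log r})$\\
 & Theorem~\ref{thm:upper}(c) & any & $O(1)$ & $O(r\log^{(c)}r)$ & $O(r\log^{(c)}r)$
\end{tabular}
\end{ruledtabular}
\end{table*}

Table~\ref{tab:compare} compares these costs with earlier ones. The pair-encoded form of part (a) contains the main theorem of Ref.~\cite{Huang} as the case of equal $|\eta_j|$. Parts (b) and (c) improve the published bounds even in that case, which is the maximally ordered state sought in Ref.~\cite{SM}. For that state one could also combine Ref.~\cite{Huang} with the recent counters of Zi \emph{et al.}~\cite{Zi}. Those counters use $O(\log^2r)$ ancillas on the square grid and $O(r^{1+\epsilon})$ ancillas at constant depth, in both cases more than we need.

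The unitary costs cannot be lowered. The next statement applies the light-cone argument~\cite{BHV}, used for Dicke states in Ref.~\cite{YZ}, to the 2-RDM.

\begin{theorem}\label{thm:lower}
Consider a unitary circuit of depth $T$ with $Q$ two-qubit gates and any number of ancillas. Let $K$ be either $2\cdot4^T$ or $2Q+1$. For a nearest-neighbor circuit in $d$ dimensions, $K$ may also be $2(4T+1)^d$.

(a) If the circuit prepares the AGP of Eq.~(\ref{eq:agp}) exactly, then $K\ge n$.

(b) If its output is within trace distance $\epsilon$ of any state with definite $N$ and eigenvalue $\lambda_D$, then
\begin{equation}
K\ge\lambda_D-(\epsilon+4\epsilon^2)\,n .
\label{eq:lower}
\end{equation}
\end{theorem}

The proof is in \ref{app:lower}. By part (a), every AGP needs $\Omega(r)$ gates and depth $\Omega(\log r)$, and on a grid it needs depth $\Omega(r^{1/d})$. Theorem~\ref{thm:upper}(a) is therefore optimal for each individual geminal, and so is Theorem~\ref{thm:upper}(b) on grids with comparable sides. For a macroscopic condensate a small error does not help. The half-filled extreme AGP has $\lambda_D>n/4$ by Eq.~(\ref{eq:yang}), so an error as large as $\epsilon=0.1$ still forces $K\ge0.11\,n$.

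\section{Conclusions}

We have determined, up to constant factors, the gate count and unitary depth needed to prepare any AGP. Fixing the particle number of a BCS state multiplies its gate count by only a constant and requires no additional qubits. It raises the unitary depth from a constant to the time needed for a signal to cross the device, and feedforward removes that delay. The condensate is left on the device, where it can be passed to a correlating circuit or to phase estimation.

These results are asymptotic and concern noiseless gates. The constants in our proof are large, and we claim no advantage at the sizes studied in Ref.~\cite{SM}. A change from the natural orbitals of the geminal to another basis carries its own cost. Reducing the constants, understanding the effect of noise, and reaching constant depth with strictly $O(r)$ qubits are natural next steps.

\appendix
\section*{Appendix}
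\setcounter{subsection}{0}
\setcounter{equation}{0}
\renewcommand{\thesubsection}{Appendix \Alph{subsection}}
\renewcommand{\theequation}{A\arabic{equation}}
\makeatletter\renewcommand{\p@subsection}{}\makeatother

Below we construct the number projection for identical and then for arbitrary levels, assemble the full circuit, compile it for the three architectures, and prove the lower bounds.

A \emph{herald} is an auxiliary qubit that starts in $\ket0$. We follow the component in which all heralds end in $\ket0$, denoted by $\bra0_h$. Heralds are never measured. To \emph{attenuate by} $\rho$, where $|\rho|\le1$, is to apply to a fresh herald a unitary $R$ with $\bra0R\ket0=\rho$, as in quantum rejection sampling~\cite{ORR}.

\subsection{Projection of Identical Levels}
\label{app:identical}

On $s\ge1024$ qubits define $\hat W=\sum_j\ket1\bra1_j$ and $\hat Y=\sum_j(1+\sigma_j^y)/2$. Both have eigenvalues $0,\dots,s$. Let $\Pi_w$ project onto $\hat W=w$, and write $\mathcal B_p(w)=\binom swp^w(1-p)^{s-w}$.

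Let $M$ be the power of two with $\sqrt s/64<M\le\sqrt s/32$, and put
\begin{equation}
y_a=\frac s2\Big(1+\sin\frac aM\Big),\qquad a=0,\dots,M-1.
\end{equation}
Let $\alpha(y)$ be the index of the $y_a$ nearest to $y$, with ties resolved downward. Let $E_b$ project onto $\alpha(\hat Y)=b$. For $0\le w\le s$ set $\delta=(2w-s)/s$, and define a unitary $G_w$ by three steps.

\begin{enumerate}
\item Apply $e^{-i\delta\hat Y}$.
\item If $|\delta|\le s^{-1/4}$, apply Hadamard gates to a herald register $a$ of $\log_2M$ qubits, apply $e^{ia(\hat W-w)/M}$, and then map $\ket a\mapsto\sum_b\ket{a\oplus b}E_b$.
\item Attenuate by a number $\rho_w$.
\end{enumerate}

\begin{lemma}\label{lem:identical}
The numbers $\rho_w$ can be chosen so that, for all $0\le w\le s$,
\begin{equation}
\Pi_w\bra0_hG_w\ket+^{\otimes s}\ket0_h=\frac{s^{1/4}}{10}\,\Pi_w\ket+^{\otimes s}.
\label{eq:gain}
\end{equation}
\end{lemma}

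\begin{proof}
Let $v$ be the herald-zero component after step 2. All operations commute with permutations of the $s$ qubits, and the symmetric states with $\hat W=w$ form a one-dimensional space. Thus $\Pi_wv$ is parallel to $\Pi_w\ket+^{\otimes s}$, and a suitable $\rho_w$ exists provided that
\begin{equation}
\|\Pi_wv\|^2\ge\frac{\sqrt s}{100}\,\mathcal B_{1/2}(w).
\label{eq:need}
\end{equation}
After step 1 the state $u_0=e^{-i\delta\hat Y}\ket+^{\otimes s}$ is a product state with occupation probability $p=(1+\sin\delta)/2$.

\emph{Case $|\delta|>s^{-1/4}$.} Here $v=u_0$. With $\tau=\sin\delta$,
\begin{equation}
\ln\frac{\mathcal B_p(w)}{\mathcal B_{1/2}(w)}
=\frac s2\Big[\ln(1-\tau^2)+\delta\ln\frac{1+\tau}{1-\tau}\Big].
\end{equation}
Replacing $\delta$ by $\tau$ can only lower the bracket. It then becomes $(1+\tau)\ln(1+\tau)+(1-\tau)\ln(1-\tau)\ge\tau^2$. Since $|\delta|\le1$, we have $\tau^2\ge\delta^2\sin^21\ge2\delta^2/3$. The ratio of probabilities is therefore at least $e^{\sqrt s/3}\ge\sqrt s/3$, which gives Eq.~(\ref{eq:need}).

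\emph{Case $|\delta|\le s^{-1/4}$.} Put $u_a=e^{ia(\hat W-w)/M}u_0$. We compare $v$ with the vector $\tilde v$ that perfect erasure would give:
\begin{equation}
v=\frac1{\sqrt M}\sum_aE_au_a,\qquad\tilde v=\frac1{\sqrt M}\sum_au_a .
\end{equation}
In the product state $u_a$, the variable $\hat Y$ is binomial with mean $(s/2)[1+\cos\delta\sin(a/M)]$. This mean is within $s\delta^2/4\le\sqrt s/4$ of $y_a$. Because $\cos1>1/2$,
\begin{equation}
|y_a-y_b|\ge\frac{s|a-b|}{4M}\ge8\sqrt s\,|a-b| .
\end{equation}
If $\alpha(y)=b\ne a$, then $y$ is at least $4\sqrt s|a-b|$ from $y_a$, and so at least $3\sqrt s|a-b|$ from the mean. Hoeffding's inequality bounds the probability of a deviation of at least $t$ by $2e^{-2t^2/s}$. Hence $\|E_bu_a\|\le\sqrt2\,e^{-9(a-b)^2}$. The $E_b$ are orthogonal and sum to the identity, so
\begin{align}
\|\tilde v-v\|^2&=\frac1M\sum_b\Big\|\sum_{a\ne b}E_bu_a\Big\|^2\nonumber\\
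&\le\Big(2\sqrt2\sum_{j\ge1}e^{-9j^2}\Big)^2<10^{-6}.
\label{eq:erase}
\end{align}

Next, $\Pi_wu_a=\Pi_wu_0$ for all $a$, so $\|\Pi_w\tilde v\|^2=M\mathcal B_p(w)$. The standard Stirling bound on binomial coefficients~\cite{MS} gives $\mathcal B_p(w)\ge(2s)^{-1/2}e^{-s\Delta}$. Here $\Delta$ is the relative entropy of a coin of bias $w/s$ with respect to one of bias $p$, and it obeys
\begin{equation}
\Delta\le\frac{(w/s-p)^2}{p(1-p)}=\frac{(\delta-\sin\delta)^2}{\cos^2\delta}\le\frac{\delta^6}9 .
\end{equation}
Thus $s\Delta\le1/(9\sqrt s)\le1/288$ and $\mathcal B_p(w)\ge0.7/\sqrt s$. It follows that $\|\Pi_w\tilde v\|\ge\sqrt{0.7/64}>0.104$, and Eq.~(\ref{eq:erase}) gives $\|\Pi_wv\|>0.1$. Since $\mathcal B_{1/2}(w)\le1/\sqrt s$, Eq.~(\ref{eq:need}) holds.
\end{proof}

Each $\rho_w$ is found by linear algebra in the $(s+1)$-dimensional symmetric subspace. For integers $w$ outside $[0,s]$ we have $\Pi_w=0$, so Eq.~(\ref{eq:gain}) holds for any choice of $G_w$.

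\subsection{Projection of Arbitrary Levels}
\label{app:general}

Fix an integer $\beta\ge2$, to be chosen in \ref{app:arch}. Put $L=\lfloor n/2^\beta\rfloor$ and $m=n-(2^\beta-1)L$, so that $n/2^\beta\le m<L+2^\beta$. Let $A$ consist of the $m$ levels with the largest $q_j$, and set $s=\lfloor\sum_{j\in A}q_j\rfloor$. Since $q_j\ge p_j(1-p_j)$,
\begin{equation}
s+1>\frac mn\sum_{j=1}^nq_j\ge2^{-\beta}\sigma^2 .
\label{eq:s}
\end{equation}

Divide the other levels into $L$ blocks of $2^\beta-1$ levels. On one block the BCS state has the form $\sum_tc_t\ket{\phi_t}$, where $\ket{\phi_t}$ is its normalized component with $t$ pairs. We store the block as $\sum_tc_t\ket t$ on $\beta$ qubits. A unitary on the block maps $\ket t\ket{0\cdots0}$ to $\ket{\phi_t}$ for all $t$, and we postpone this \emph{expansion} to the end of the circuit. This way of freeing qubits is used for symmetric blocks in Ref.~\cite{Huang}, but it needs no symmetry.

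The $m+\beta L$ stored qubits form the \emph{data register}. From now on $\ket{\rm BCS}$ and $\Pi_k$ refer to this register, with $\ket t$ counted as $t$ pairs. Expansion turns the normalized $\Pi_k\ket{\rm BCS}$ into $\ket\psi$.

\begin{lemma}\label{lem:general}
The unitary $U$ constructed below acts on the data, $m$ flags, and $O(\log n)$ heralds. For some $\Lambda>0$ it satisfies
\begin{equation}
\Pi_k\bra0_hU\ket{0\cdots0}=\Lambda\,\Pi_k\ket{\rm BCS}\ket0_{\rm flags},
\label{eq:U}
\end{equation}
and this vector has squared norm at least $2^{-\beta/2}/2000$.
\end{lemma}

\begin{proof}
If $s<1024$, let $U$ prepare $\ket{\rm BCS}$. Equation~(\ref{eq:s}) gives $\sigma<32\cdot2^{\beta/2}$, and Eq.~(\ref{eq:mode}) proves the claim with $\Lambda=1$.

Now let $s\ge1024$ and $V=\prod_{j\in A}V_j$. By Eq.~(\ref{eq:flag}),
\begin{equation}
V\ket{\rm BCS}\ket0_{\rm flags}=\sum_{f\in\{0,1\}^A}\sqrt{\mu(f)}\,\ket{\chi_f}\ket f ,
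\label{eq:V}
\end{equation}
where $\mu$ is the product distribution with $\Pr(f_j=1)=2q_j$. In the product state $\ket{\chi_f}$, a level $j\in A$ is in $\ket+$ if $f_j=1$ and in $\ket{\bar x_j}$ otherwise. The blocks are in their BCS states. To treat the configurations with $|f|<s$, define a second product distribution
\begin{equation}
\mu'(f)=\frac{2^{-|f|}\mu(f)}Z,\qquad Z=\prod_{j\in A}(1-q_j)\le e^{-s}.
\end{equation}
The unitary $U$ has five steps.

\begin{enumerate}
\item Put a herald in $\ket+$. Prepare the flags with amplitudes $\sqrt\mu$ if it is 0 and $\sqrt{\mu'}$ if it is 1. Flip the herald if $|f|<s$.
\item Prepare $\ket{\chi_f}$, controlled by the flags.
\item If $|f|\ge s$, call the first $s$ flagged levels the reservoir. Apply $G_w$ to it, where $w$ is $k$ minus the number of pairs outside the reservoir.
\item If $|f|<s$, attenuate by $\frac1{10}(\sqrt s\,Z\,2^{|f|})^{1/2}$. This is allowed because $\sqrt s\,Z\,2^{|f|}\le\sqrt s\,(2/e)^s<1$.
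\item Apply $V^\dagger$.
\end{enumerate}

Consider the herald-zero component with flags $f$ after step 4, and apply $\Pi_k$ to it.

If $|f|\ge s$, step 1 supplies the amplitude $\sqrt{\mu(f)/2}$. The reservoir factor of $\ket{\chi_f}$ is $\ket+^{\otimes s}$. For each basis state of the remaining data, $\Pi_k$ acts as $\Pi_w$ on the reservoir. Lemma~\ref{lem:identical} therefore gives
\begin{equation}
\frac{s^{1/4}}{10}\sqrt{\frac{\mu(f)}2}\;\Pi_k\ket{\chi_f}.
\label{eq:branch}
\end{equation}
If $|f|<s$, step 1 supplies $\sqrt{\mu'(f)/2}$, and step 4 again yields Eq.~(\ref{eq:branch}).

We sum over $f$, use Eq.~(\ref{eq:V}), and recall that $V$ commutes with $\Pi_k$. This proves Eq.~(\ref{eq:U}) with $\Lambda^2=\sqrt s/200$. Finally, Eq.~(\ref{eq:s}) implies $16\sigma+4\le20\sqrt{2^{\beta+1}s}$. By Eq.~(\ref{eq:mode}), the squared norm is at least $3/(4000\sqrt{2^{\beta+1}})>2^{-\beta/2}/2000$.
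\end{proof}

\subsection{State Preparation with Collective Gates}
\label{app:collective}

A \emph{collective layer} consists of gates of the following three kinds, acting on disjoint sets of qubits. A \emph{local gate} is any unitary on a number of qubits bounded in terms of $\beta$. A \emph{fan-out} adds one control bit modulo two to any number of targets. An \emph{adder} maps
\begin{equation}
\ket{u_1,\dots,u_h}\ket y\mapsto\ket{u_1,\dots,u_h}\ket{y\oplus(u_1+\dots+u_h)},
\end{equation}
where the summands have a common length of $b=O(\log n)$ bits and $y$ has $b+\lceil\log_2h\rceil$ bits. We call the adder \emph{long} if $b>\beta$.

\begin{lemma}\label{lem:collective}
There is a constant $C_0$, independent of $\beta$, such that for $n\ge n_0(\beta)$ the normalized state $\Pi_k\ket{\rm BCS}$ is prepared exactly by $O(1)$ collective layers on at most $C_0\beta2^{-\beta}n$ qubits. All qubits outside the data register end in $\ket0$. There are $O(n^{2/3})$ adders, and the long adders touch $O(n^{2/3}\log n)$ qubits in total. The constants in these $O$ terms may depend on $\beta$.
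\end{lemma}

\begin{proof}
Classical functions are computed into fresh work qubits, used as controls, and then uncomputed. A count, a parity, a difference in two's complement, a comparison, or an equality test takes $O(1)$ adders and layers. We need three further routines, each with $O(1)$ layers.

\emph{Bilinear phases.} To apply $e^{i\gamma uv}$ to $O(\log n)$-bit integers $u,v$, fan out their bits and apply one controlled phase for each pair of bits. This uses $O(\log^2n)$ qubits.

\emph{Tabulated attenuation.} Let $u$ have $\log_2n+O(1)$ bits, including any control bits, and write $\rho(u)=e^{i\xi(u)}\cos\theta(u)$. Attenuation by $\rho(u)$ is the diagonal unitary $e^{i\xi(u)+i\theta(u)\sigma^z}$ between two Hadamard gates on the herald. This unitary has $O(n)$ diagonal entries. Split its qubits into two halves. For each half, compute the $O(\sqrt n)$ bits that indicate its value, using equality tests on fanned-out copies. Each diagonal entry is now a controlled phase between two indicator bits. Apply these phases in $O(n/m)=O(2^\beta)$ batches of at most $m$, each on its own copies of the indicators. This uses $2m+O(\sqrt n\log n)$ qubits.

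\emph{Marking the reservoir.} Put $g=\lceil m^{1/3}\rceil$ and pad $f$ with zeros to length $g^3\le8m$. We mark the first $s'\ge1$ ones of a string of length $g^i$ recursively, assuming that it has at least $s'$ ones. For $i=0$ the marks are the string itself. Otherwise cut the string into $g$ segments and count each. Form the prefix sums $S_0=0,S_1,\dots,S_g$ with $g$ adders acting on copies of the counts. Mark all ones in the segments with $S_j<s'$. Exactly one segment has $S_{j-1}<s'\le S_j$. Extract that segment and the number $s'-S_{j-1}$ by multiplying each candidate by its indicator bit and taking parities over $j$. Recurse on the extracted segment, fan the resulting marks out to all segments, and keep them where the indicator is one. We start with $i=3$ and $s'=s$, and we multiply the final marks by the indicator of $|f|\ge s$. The three levels use $O(g^3+g^2\log n)$ qubits and $O(g^2)$ adders. The long adders touch $O(g^2\log n)$ qubits.

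We can now implement $U$. Step 1 uses a fan-out, controlled rotations, a count, and a comparison. Steps 2 and 5 are local, and step 4 is a tabulated attenuation.

For step 3, compute the marks and then $w$, which satisfies $|w|\le n$. To evaluate $\hat W$, count the occupied marked levels. To evaluate $\hat Y$, do the same between single-qubit changes of basis controlled by the marks. The two exponentials in $G_w$ are then bilinear phases. The value $\alpha(y)$ is the number of midpoints $(y_a+y_{a+1})/2$ below $y$, which takes $O(\sqrt n)$ comparisons and a count. Attenuation by $\rho_w$ is tabulated. The Hadamard gates on $a$ and the addition of $\alpha$ to $a$ are controlled by the conditions $|f|\ge s$ and $|2w-s|\le s^{3/4}$. The attenuation is controlled by $|f|\ge s$. When $|f|<s$ no level is marked, so $e^{-i\delta\hat Y}$ is trivial. Since $G_w$ changes neither the flags nor the data outside the reservoir, $w$ and the marks can be uncomputed. The work qubits thus return to $\ket0$ for every state of the data, flags, and heralds.

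Finally, we use amplitude amplification~\cite{BHMT}. Suppose that $U\ket{0\cdots0}$ has a component of norm $\sin\vartheta$ in a given subspace. Then $J$ rounds multiply that component by $\sin[(2J+1)\vartheta]/\sin\vartheta$. Each round consists of $U$, $U^\dagger$, and reflections about the subspace and about $\ket{0\cdots0}$. Our subspace has $k$ pairs and all heralds zero. Take the least $J$ with $\sin^2[\pi/(4J+2)]\le2^{-\beta/2}/2000$. By Lemma~\ref{lem:general}, one more attenuation makes $\vartheta=\pi/(4J+2)$ exactly. After $J$ rounds the state is the normalized vector of Eq.~(\ref{eq:U}), with all heralds zero. Both reflections require only counts and equality tests on the data, flags, and heralds.

Work qubits are reused between routines. The total number of qubits is at most an absolute constant times $m+\beta L$, plus $O(n^{2/3}\log n)$. This gives the stated bound for large $n$.
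\end{proof}

\subsection{Realization on Three Architectures}
\label{app:arch}

We now prove Theorem~\ref{thm:upper}. A unitary on a bounded number of qubits is a product of a bounded number of one- and two-qubit gates without ancillas~\cite{Barenco}. This covers the local gates, the expansion, and all $n<n_0(\beta)$. The expansion and the passage from Eq.~(\ref{eq:psi}) to Eq.~(\ref{eq:agp}) add three layers of local gates. It remains to compile the fan-outs and adders.

\subsubsection{All-to-All Connectivity}

A fan-out with $\nu$ targets is realized by a doubling tree on $\nu$ work qubits, one layer of CNOT gates, and the inverse tree.

An adder is realized by a binary tree of ripple-carry adders~\cite{MP}, with each full adder writing to fresh qubits. Level $i$ of the tree has $O(h/2^i)$ additions of $b+i$ bits, so there are $O(hb)$ full adders in all. The full adder for bit $j$ at level $i$ can run at time $i+j$, so the depth is $O(b+\log h)$. We copy out the sum and reverse the tree.

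A fan-out or adder on $\nu$ qubits therefore costs $O(\nu)$ gates, depth $O(\log n)$, and at most $C_1\nu$ work qubits, with $C_1$ an absolute constant. Fix $\beta$ so large that
\begin{equation}
2(1+C_1)\,C_0\,\beta\,2^{-\beta}\le1 .
\label{eq:beta}
\end{equation}
The circuit of Lemma~\ref{lem:collective} then fits inside the $n$ qubits of the pair encoding. Its flags, heralds, and work qubits are taken from those that remain in $\ket0$ until the expansion. This proves part (a).

\subsubsection{Nearest-Neighbor Grids}

Any permutation of the qubits of the grid takes $O(\ell)$ layers of nearest-neighbor swaps, and any permutation along a path of $\nu$ sites takes at most $\nu$ layers~\cite{ACG}. Note that $\ell\ge n^{1/d}$.

Put $g=\lceil n^{1/(2d)}\rceil$. Replace each fan-out or adder that has $h>g$ targets or summands by a $g$-ary tree of such gates, and then uncompute the intermediate results. The tree has at most $2d$ levels. It adds $O[(h/g)\log n]=o(h)$ qubits, which the factor two in Eq.~(\ref{eq:beta}) accommodates for large $n$. Every gate, together with its work qubits, now occupies $O(g\log n)$ qubits.

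Fix a path that snakes through all sites. Before each collective layer, permute the qubits so that each gate and its work qubits occupy an interval of the path. Run the all-to-all circuits inside these intervals in parallel, permuting within each interval before each of their $O(\log n)$ layers. One collective layer then takes depth $O(\ell+g\log^2n)=O(\ell)$. There are $O(1)$ such layers, and a last permutation places the output. This proves part (b).

\subsubsection{Measurement and Feedforward}

A fan-out on $\nu$ qubits can be performed exactly in constant depth with $O(\nu)$ ancillas, measurements, and feedforward~\cite{BW}. With fan-outs, any function that has constant-depth, polynomial-size threshold circuits can be computed exactly in constant depth and polynomial size~\cite{TT}. This class includes comparison and iterated addition~\cite{CSV}. We apply this fact only to inputs of polylogarithmic length.

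Consider an adder with $\nu$ input bits in total and sum $S\le R$. By Chebyshev's estimates, there is a set of primes $p=O(\log R)$ whose product $\mathcal P$ exceeds $R$ and satisfies $\log\mathcal P=O(\log R)$. For every such $p$ and every residue $j$, perform the following modular test (compare Ref.~\cite{GHMP}). Prepare $p^{-1/2}\sum_{a=0}^{p-1}\ket a$, apply $e^{2\pi ia(S-j)/p}$, and invert the preparation. The register ends in $\ket0$ if $S\equiv j\pmod p$ and is orthogonal to $\ket0$ otherwise.

The preparation has constant depth, since it needs only Hadamard gates, a comparison, and exact amplification from probability at least $1/2$. The phase is a product of one- and two-qubit phases on the bits of $a$ and the input bits, so it needs $O(\nu\log p)$ fanned-out copies. All tests run in parallel, and $\sum_pp\log p=O(\log^2R)$.

By the Chinese remainder theorem, $S$ is congruent modulo $\mathcal P$ to a sum of fixed constants, one for each test register that is zero. Comparisons with $O(\log R)$ multiples of $\mathcal P$ perform the reduction. This is a constant-depth threshold computation on ${\rm polylog}\,R$ bits. For a fixed input it gives the same $S$ on every basis state in the support of the test registers. Writing $S$ to the output therefore leaves those registers undisturbed, and the tests can be reversed. The adder has constant depth and uses
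\begin{equation}
O(\nu\log^2R)+{\rm polylog}\,R
\label{eq:crt}
\end{equation}
qubits. By Lemma~\ref{lem:collective}, the long adders together use $o(n)$ qubits.

For $h$ summands of at most $\beta$ bits, Eq.~(\ref{eq:crt}) is $O(h\log^2h)$. We lower this by blocking, as H{\o}yer and \v Spalek did for the OR function~\cite{HS}. Suppose that $O[hF(h)]$ qubits suffice, with $F\ge1$. First add groups of $\lceil\log^3h\rceil$ summands, which uses $O[hF(\lceil\log^3h\rceil)]$ qubits. The partial sums have $O(h\log\log h/\log^3h)$ bits in total, so Eq.~(\ref{eq:crt}) adds them with $O(h)$ qubits. Starting from $F=\log^2h$ and repeating $c$ times gives $F=O[(\log^{(c+1)}h)^2]=O(\log^{(c)}h)$ at constant depth. The adders in one layer are disjoint, so together they use $O(n\log^{(c)}n)$ qubits. This proves part (c).

\subsection{Lower Bounds from the 2-RDM}
\label{app:lower}

We prove Theorem~\ref{thm:lower}. In the output state of the circuit define
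\begin{equation}
C_{jl}=\langle\hat P_j^\dagger\hat P_l\rangle-\langle\hat P_j^\dagger\rangle\langle\hat P_l\rangle .
\end{equation}
This matrix is positive semidefinite with diagonal entries at most one, so $|C_{jl}|\le1$. Because the input is a product state, $C_{jl}=0$ unless the backward light cones of levels $j$ and $l$ meet.

The backward cone of one level contains at most $2\cdot2^T$ input qubits, and each of these influences at most $2^T$ outputs. On a grid, two cones meet only if the levels have qubits within distance $2T$ of each other. Also, at most $2Q$ levels are touched by two-qubit gates, and an untouched level is uncorrelated with all others. For each of the three values of $K$, every row of $C$ thus has at most $K$ nonzero entries, and hence $\|C\|\le K$.

For part (a), number conservation gives $\langle\hat P_j\rangle=0$, so $C={}^2D$. The diagonal entries are positive. For $j\ne l$,
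\begin{equation}
|{}^2D_{jl}|=|\eta_j\eta_l|\,\frac{e^{(jl)}_{k-1}}{e_k}>0 ,
\end{equation}
where $e^{(jl)}_{k-1}$ omits the variables $j$ and $l$ and is positive because $0\le k-1\le n-2$. Every row has $n$ nonzero entries, so $K\ge n$.

For part (b), let $\gamma$ be a unit eigenvector of the target state's ${}^2D$ with eigenvalue $\lambda_D$. Put $\hat\Gamma=\sum_j\gamma_j\hat P_j$, so that $\|\hat\Gamma\|\le\sqrt n$. In the target state $\langle\hat\Gamma\rangle=0$ and $\langle\hat\Gamma^\dagger\hat\Gamma\rangle=\lambda_D$. In the output state it follows that $|\langle\hat\Gamma\rangle|\le2\epsilon\sqrt n$ and $\langle\hat\Gamma^\dagger\hat\Gamma\rangle\ge\lambda_D-\epsilon n$. Therefore
\begin{equation}
K\ge\gamma^\dagger C\gamma\ge\lambda_D-\epsilon n-4\epsilon^2n ,
\end{equation}
which is Eq.~(\ref{eq:lower}).

\end{document}
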